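\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,textwidth=14.8cm,textheight=24.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmspecial}{Theorem}
\newtheorem{corspecial}[thmspecial]{Corollary}
\newtheorem*{conj*}{Conjecture}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\calh}{\mathcal H}
\newcommand{\calt}{\mathcal T}
\newcommand{\cals}{\mathcal S}
\newcommand{\calb}{\mathcal B}
\newcommand{\cald}{\mathcal D}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}

\title{Rigidity properties of the inner automorphisms of $\F_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

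\begin{abstract}
The group $\Aut(\F_3)$ does not have Kazhdan's property (T), but Hanany has conjectured that it has property (T) relative to its subgroup of inner automorphisms.

We prove the fixed point theorem that this conjecture predicts for $\R$-trees and finite dimensional CAT(0) cube complexes: whenever a finite index subgroup of $\Aut(\F_3)$ acts on such a space, its inner automorphisms have bounded orbits. In particular, all splittings of such a subgroup come from $\Out(\F_3)$.

We also prove the conjecture for those unitary representations in which a free factor of rank two has a spectral gap away from its invariant vectors. The general case remains open.
\end{abstract}

Among the automorphism groups of free groups, $\Aut(\F_3)$ occupies a borderline position. For $n\geq 4$, the group $\Aut(\F_n)$ has Kazhdan's property (T), by work of Kaluba--Nowak--Ozawa, Kaluba--Kielak--Nowak and Nitsche \cite{KNO,KKN,Nitsche}. By contrast, $\Aut(\F_2)$ and $\Aut(\F_3)$ are \emph{large}: they have finite index subgroups with non-abelian free quotients \cite{GL}. These subgroups therefore have many actions on trees.

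Ranks two and three can be told apart by looking at the inner automorphisms, which we identify with the elements of the free group. In rank two, they survive in some of these free quotients. In rank three, Hanany showed that every homomorphism from a finite index subgroup $G<\Aut(\F_3)$ to $\Z$ vanishes on $G\cap\F_3$ \cite[Theorem 1.4]{Han1}. He proposed that this reflects a much stronger phenomenon. Recall that a pair of groups $N<G$ has \emph{relative property (T)} if every unitary representation of $G$ with almost invariant vectors has a non-zero $N$-invariant vector.

\begin{conj*}[{\cite[Conjecture 1.6]{Han1}}]
The pair $\F_3<\Aut(\F_3)$ has relative property (T).
\end{conj*}

For countable groups, relative property (T) is equivalent to $N$ having bounded orbits in every affine isometric action of $G$ on a Hilbert space \cite{Jol}. Hanany's theorem is the case of finite dimensional actions whose linear part has finite image. He has since proved that $\F_3$ is virtually unipotent in every finite dimensional complex representation of $\Aut(\F_3)$ \cite{Han2}.

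Trees and cube complexes give rise to actions on infinite dimensional Hilbert spaces, so the conjecture predicts a fixed point theorem for them. Our first result establishes it.

\begin{thmspecial}\label{thm_trees}
Let $G$ be a finite index subgroup of $\Aut(\F_3)$, acting by isometries on an $\R$-tree, or by automorphisms on a finite dimensional CAT(0) cube complex.

Then $G\cap\F_3$ has bounded orbits.
\end{thmspecial}

Hanany's theorem on homomorphisms to $\Z$ is recovered when the tree is a line. In a tree, the fixed set of $G\cap \F_3$ is a $G$-invariant subtree, so we get:

\begin{corspecial}
Every minimal action of a finite index subgroup $G<\Aut(\F_3)$ on an $\R$-tree factors through the image of $G$ in $\Out(\F_3)$.
\end{corspecial}

We now turn to the conjecture itself. Write $\F_3=\grp{a,b,c}$ and $H=\grp{a,b}$. Given an action on a Hilbert space $\calh$, put $\delta(v)=\max_{g\in\{a,b,c\}}\nm{gv-v}$, and denote by $\calh^H$ the set of points fixed by $H$.

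\begin{thmspecial}\label{thm_gap}
Consider a unitary representation of $\Aut(\F_3)$ on $\calh$, and assume that there is a constant $C$ such that
\begin{equation}\tag{$*$}
\mathrm{dist}(v,\calh^H)\leq C\,\delta(v)\quad\text{for all } v\in\calh .
\end{equation}

If the representation has almost invariant vectors, then it has a non-zero $\F_3$-invariant vector.
\end{thmspecial}

Condition $(*)$ holds whenever $H$ has no almost invariant vectors in the orthogonal complement of $\calh^H$, for instance when $H$ acts through a finite group. It does not ask for a spectral gap for $\F_3$. In terms of groups, it gives the following.

\begin{corspecial}\label{cor_quotient}
Let $Q$ be a quotient of $\Aut(\F_3)$, and let $\bar H<\bar F$ be the images of $H$ and $\F_3$. Assume that $\bar H<\bar F$ has relative property (T), which is the case if $\bar H$ is finite or Kazhdan.

Then $\bar F<Q$ has relative property (T).
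\end{corspecial}

We have not been able to remove the hypothesis $(*)$, so \emph{the full conjecture is not proved here}. The hypothesis is used only in Lemma \ref{lem_pinch}.

Theorem \ref{thm_trees} is deduced from an affine counterpart of Theorem \ref{thm_gap}. Say that $\F_3$ has \emph{almost fixed points} in $\calh$ if $\inf_v\delta(v)=0$.

\begin{thmspecial}\label{thm_affine}
Let $\Aut(\F_3)$ act by affine isometries on a Hilbert space.

If $H$ has a fixed point, then $\F_3$ has almost fixed points.
\end{thmspecial}

The proofs view $\F_3$ as the fundamental group of a sphere with four punctures, and pinch a curve so that the sphere breaks into two pairs of pants, each carrying a free factor of rank two. This degeneration was used by Hanany \cite{Han1,Han2}, following Boggi--Putman--Salter \cite{BPS}. Their arguments rest on Hodge theory for local systems of finite rank. In its place we use the subharmonicity of the energy on Teichm\"uller space. This property goes back to Toledo \cite{Toledo}, and our computation is a variant of Forni's formula for the Hodge norm \cite{Forni}.

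Theorem \ref{thm_gap} needs a further idea, since almost invariant vectors do not produce an invariant energy function. We add to the energy a term penalising the distance to a given vector, and observe that subharmonicity survives. We then integrate over all strengths of the penalty. The resulting function does become invariant in the limit. It plays the role of the invariant measure on the projective line in the classical argument for $\Z^2<\SL_2(\Z)\ltimes\Z^2$, see \cite{Burger}.

The paper is organised as follows. Section \ref{sec_prelim} introduces the surface and the energy. Subharmonicity is proved in Section \ref{sec_subh}, and Theorem \ref{thm_affine} follows at once. Section \ref{sec_gap} contains the proofs of Theorem \ref{thm_gap} and Corollary \ref{cor_quotient}. Section \ref{sec_trees}, which is independent of Section \ref{sec_gap}, deals with trees and cube complexes.

\section{Preliminaries}\label{sec_prelim}

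Throughout, $F=\F_3$. Complex Hilbert spaces are regarded as real ones, using the real part of the inner product.

\subsection{Automorphisms}

An element $g\in F$ is identified with the automorphism $x\mapsto gxg^{-1}$, so that $\varphi g\varphi^{-1}=\varphi(g)$ for $\varphi\in\Aut(F)$. All free factors of rank two are conjugate in $\Aut(F)$. Besides $H$, we will use
$$H'=\grp{ab,c},$$
which is the image of $H$ under the automorphism $(a,b,c)\mapsto(ab,c,a)$.

For $h\in H$, let $R_h$ be the automorphism fixing $a,b$ and sending $c$ to $ch$.

\begin{lem}\label{lem_relations}\hfill
\begin{enumerate}
\item For $h\in H$, the automorphism $R_h$ commutes with $H$, and $c^{-1}R_hc=hR_h$.
\item The element $a$ lies in the commutator subgroup of its centraliser in $\Aut(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from $R_hcR_h^{-1}=ch$. For the second, note that the centraliser of $a$ is its stabiliser. If $\tau$ fixes $a,c$ and sends $b$ to $ba$, then $\tau R_b\tau^{-1}=R_bR_a$, so $R_a$ is a commutator in this stabiliser. Conjugation by $a$ is the product of the four transvections
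$$b\mapsto ab,\qquad b\mapsto ba^{-1},\qquad c\mapsto ac,\qquad c\mapsto ca^{-1}.$$
Each of them is conjugate to $R_a^{\pm1}$ by an automorphism that fixes $a$ and permutes $\{b^{\pm1},c^{\pm1}\}$.
\end{proof}

\subsection{The pillowcase}

Let $\Sigma$ be the quotient of $\R^2\setminus\Z^2$ by the group of maps $z\mapsto\pm z+2m$, $m\in\Z^2$. This is a sphere with four punctures. We normalise its area to be $1$. The universal cover $\tilde\Sigma$ covers $\R^2\setminus\Z^2$, so it has local coordinates $(x,y)$, in which deck transformations have derivative $\pm\mathrm{id}$.

The distance from $y$ to $2\Z$ defines a height function $\Sigma\to[0,1]$. The points of height $<1$ and the points of height $>0$ form two pairs of pants, which meet in the cylinder $(\R/2\Z)\times(0,1)$. Fix a lift $B=\R\times(0,1)$ of this cylinder, and the lifts of the two pairs of pants that contain $B$. We identify the deck group with $F$ so that the stabilisers of these three sets are $\grp{ab}$, $H$ and $H'$. Up to a null set, the rectangle $U=(0,2)\times(0,1)\subset B$ is a fundamental domain for $F$.

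Let $\calt$ be the space of positive definite symmetric $2\times2$ matrices of determinant $1$. It is a hyperbolic plane, and $d(q,q')$ is the least $d$ such that $e^{-d}q\leq q'\leq e^dq$. The group $\SL_2(\Z)$ acts by $A\cdot q=AqA^{T}$. We put
$$q_Y=\begin{pmatrix}Y&0\\0&Y^{-1}\end{pmatrix},\qquad Y\geq1,$$
so that $q_1=I$. Every point of $\SL_2(\Z)\backslash\calt$ is within distance $1$ of the image of some $q_Y$.

\subsection{Equivariant maps and their energy}

Let $F$ act by affine isometries on a Hilbert space $\calh$. The \emph{energy} of a smooth equivariant map $f:\tilde\Sigma\to\calh$ with respect to $q=(q^{ij})\in\calt$ is
$$E_q(f)=\int_\Sigma\sum_{i,j}q^{ij}\grp{\partial_if,\partial_jf}.$$
We have $E_q(f)\leq e^{d(q,q')}E_{q'}(f)$, so having finite energy does not depend on $q$.

Suppose that the action extends to $\Aut(F)$. A matrix $A\in\SL_2(\Z)$ induces an area preserving diffeomorphism of $\Sigma$. Choose a lift $\tilde A$ to $\tilde\Sigma$, and define $\varphi_A\in\Aut(F)$ by $\tilde Ag=\varphi_A(g)\tilde A$. Then
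\begin{equation}\label{eq_inv}
f^A=\varphi_A^{-1}\circ f\circ\tilde A\quad\text{is equivariant, and}\quad E_q(f^A)=E_{A\cdot q}(f).
\end{equation}

\begin{lem}\label{lem_poincare}
There is a universal constant $C_0$ such that for every smooth equivariant map $f$ of finite energy, the mean $w$ of $f$ on $U$ satisfies
$$\int_U\nm{f-w}^2\leq C_0E_I(f)\qquad\text{and}\qquad\delta(w)^2\leq C_0E_I(f).$$
\end{lem}

\begin{proof}
The first estimate is the Poincar\'e inequality for a rectangle, applied to each coordinate of $f$. It also compares $w$ with the mean $w_D$ of $f$ on a fixed closed disc $D\subset U$. The mean of $f$ on $gD$ is $gw_D$. So the second estimate follows from the Poincar\'e inequality on a relatively compact, connected, smooth domain of $\tilde\Sigma$ containing $D$, $aD$, $bD$ and $cD$.
\end{proof}

Fix a smooth function $\theta:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. Given $w\in\calh^H$ and $w'\in\calh^{H'}$, define $f_{w,w'}$ on $B$ by
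$$f_{w,w'}(x,y)=(1-\theta(y))\,w+\theta(y)\,w'.$$
Since $ab$ fixes $w$ and $w'$, this extends equivariantly to the translates of $B$. Two translates that are adjacent along a lift of the level $0$ have the form $gB$ and $ghB$ with $h\in H$, and the map equals $gw$ on both sides of that lift. The same happens along the level $1$. Thus $f_{w,w'}$ extends to a smooth equivariant map on $\tilde\Sigma$. As its derivative in $x$ vanishes,
\begin{equation}\label{eq_neck}
E_{q_Y}(f_{w,w'})\leq\frac{\max|\theta'|^2}{Y}\,\nm{w-w'}^2 .
\end{equation}

\section{Subharmonicity of the energy}\label{sec_subh}

Let $F$ act by affine isometries on $\calh$, with linear part $\pi$. Denote by $V$ the Hilbert space of measurable $\pi$-equivariant maps $\tilde\Sigma\to\calh$ that are square integrable on $U$. Let $\cals$ be the space of smooth $\pi$-equivariant maps of finite energy. By Lemma \ref{lem_poincare}, $\cals\subset V$.

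For $f_0\in V$ and $t>0$, define the \emph{penalised energy}
$$K_{f_0}(q,t)=\inf_{f\in\cals}\Big(\nm{f-f_0}_V^2+tE_q(f)\Big).$$
This section is devoted to the following statement and its first application.

\begin{prop}\label{prop_subh}\hfill
\begin{enumerate}
\item If there is a smooth equivariant map of finite energy for the affine action, then $q\mapsto\inf_fE_q(f)$, the infimum being over all such maps, is smooth and subharmonic on $\calt$.
\item For all $f_0\in V$ and $t>0$, the function $q\mapsto K_{f_0}(q,t)$ is smooth and subharmonic on $\calt$.
\end{enumerate}
\end{prop}

\subsection{Exact forms are isotropic}

Let $\Omega$ be the Hilbert space of square integrable $\pi$-equivariant $1$-forms $\alpha=(\alpha_1,\alpha_2)$ on $\tilde\Sigma$. Real $2\times2$ matrices act on $\Omega$ through the two components, and $E_q(f)=\grp{q\,df,df}$. Let $J$ be the rotation through a right angle, and $\calb\subset\Omega$ the closure of $\{du\mid u\in\cals\}$.

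\begin{lem}\label{lem_isotropic}
The subspaces $\calb$ and $J\calb$ are orthogonal.
\end{lem}

\begin{proof}
Let $u,u'\in\cals$. Up to a constant factor, $\grp{J\,du,du'}$ is the integral over $\Sigma$ of the differential of the real $1$-form $\grp{u,du'}$. Each puncture has a neighbourhood conformal to a half-cylinder $[0,\infty)\times S^1$. Write $s$ for its first coordinate, and $\Sigma_s$ for the compact surface obtained by cutting the four half-cylinders at $s$.

Energy is conformally invariant. By Cauchy--Schwarz, the $L^2$-norm of $u$ on $\partial\Sigma_s$ is therefore $O(\sqrt s)$. Let $e(s)$ be the squared $L^2$-norm of the tangential derivative of $u'$ on $\partial\Sigma_s$. Since $e$ is integrable, $s\,e(s)\to0$ along some sequence $s\to\infty$. The integral of $\grp{u,du'}$ over $\partial\Sigma_s$ is $O(\sqrt{s\,e(s)})$, and Stokes' formula concludes.
\end{proof}

\subsection{The second variation}

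\begin{proof}[Proof of Proposition \ref{prop_subh}]
Both functions have the form
$$e(q)=\min\big\{\grp{q\alpha,\alpha}+\nm v^2\ \big|\ (\alpha,v)\in\mathcal A\big\},$$
where $\mathcal A$ is a closed affine subspace of $\Omega\oplus V$ whose direction $\cald$ is contained in $\calb\oplus V$. In the first case $\mathcal A$ is the closure of the set of pairs $(df,0)$, and in the second it is the closure of the set of pairs $(\sqrt t\,df,f-f_0)$.

The minimiser is found by inverting an invertible operator on $\cald$ that depends smoothly on $q$. Hence $e$ is smooth. A linear change of the coordinates $(x,y)$ with determinant $1$ preserves the conclusion of Lemma \ref{lem_isotropic}, so it is enough to compute the Laplacian of $e$ at $I$.

The unit speed geodesics through $I$ are $s\mapsto\exp(sS)=\cosh s+S\sinh s$, where $S$ is a symmetric matrix of trace zero with $S^2=I$. The directions $S$ and $JS$ are orthogonal. Let $(\alpha,v)$ be the minimiser at $I$; it is orthogonal to $\cald$. For $\eta\in\cald$ of norm $O(s)$, the quantity to be minimised at $\exp(sS)$ takes at $(\alpha,v)+\eta$ the value
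$$e(I)+s\grp{S\alpha,\alpha}+\tfrac{s^2}2\nm\alpha^2+\nm\eta^2+2s\grp{(S\alpha,0),\eta}+O(s^3).$$
Denoting by $P_\cald$ the orthogonal projection onto $\cald$, and minimising over $\eta$, we get
$$\frac{d^2}{ds^2}\Big|_{s=0}e(\exp(sS))=\nm\alpha^2-2\nm{P_\cald(S\alpha,0)}^2\ \geq\ \nm\alpha^2-2\nm{P_\calb S\alpha}^2,$$
where the inequality holds because $\cald\subset\calb\oplus V$. Adding the same inequality for $JS$ gives
$$\Delta e(I)\ \geq\ 2\Big(\nm{S\alpha}^2-\nm{P_\calb S\alpha}^2-\nm{P_{J\calb}S\alpha}^2\Big),$$
which is non-negative by Lemma \ref{lem_isotropic}.
\end{proof}

\subsection{Almost fixed points}

\begin{proof}[Proof of Theorem \ref{thm_affine}]
Since $H'$ is conjugate to $H$ in $\Aut(F)$, there are points $w\in\calh^H$ and $w'\in\calh^{H'}$. The map $f_{w,w'}$ has finite energy, so $e(q)=\inf_fE_q(f)$ is finite. This function is subharmonic by Proposition \ref{prop_subh}, and $\SL_2(\Z)$-invariant by \eqref{eq_inv}.

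By \eqref{eq_neck}, $e(q_Y)\to0$ as $Y\to\infty$. Hence $e$ tends to $0$ in the cusp of $\SL_2(\Z)\backslash\calt$, and the maximum principle shows that $e=0$. Lemma \ref{lem_poincare}, applied to maps of small energy, provides almost fixed points.
\end{proof}

\section{Almost invariant vectors}\label{sec_gap}

We prove Theorem \ref{thm_gap} by contradiction. Fix a unitary representation of $\Aut(F)$ that satisfies $(*)$ and has no non-zero $F$-invariant vector. Fix also unit vectors $\xi_k$ with $\nm{\varphi\xi_k-\xi_k}\to0$ for all $\varphi\in\Aut(F)$. We will construct the following object.

\begin{prop}\label{prop_limit}
There is a $1$-Lipschitz, subharmonic, $\SL_2(\Z)$-invariant function $u:\calt\to\R$ such that $u(q_Y)\to-\infty$ as $Y\to\infty$.
\end{prop}

Such a function tends to $-\infty$ in the cusp. So it attains its maximum, and is constant, which is absurd. Thus Proposition \ref{prop_limit} implies Theorem \ref{thm_gap}.

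\subsection{Integrating over scales}

For fixed $q$ and $t$, the map $f_0\mapsto K_{f_0}(q,t)$ is a quadratic form on $V$, with $0\leq K_{f_0}\leq\nm{f_0}^2$. It is non-decreasing in $t$, and
\begin{equation}\label{eq_compare}
K_{f_0}(q,t)\leq K_{f_0}(q',e^{d(q,q')}t).
\end{equation}

\begin{lem}\label{lem_infinity}
As $t\to\infty$, $K_{f_0}(q,t)$ tends to $\nm{f_0}^2$.
\end{lem}

\begin{proof}
Let $f_t\in\cals$ realise the infimum up to $1/t$. These maps are bounded in $V$, and their energy tends to $0$. By Lemma \ref{lem_poincare}, their means $w_t$ are bounded and $\delta(w_t)\to0$. Any weak limit point of the $w_t$ is $F$-invariant, hence zero. By Lemma \ref{lem_poincare} again, $f_t\to0$ weakly in $V$. Therefore $\liminf\nm{f_t-f_0}^2\geq\nm{f_0}^2$.
\end{proof}

If $\kappa$ is a bounded non-decreasing function on $(0,\infty)$, and if $\lambda\geq1$ and $T>0$, then
\begin{equation}\label{eq_frullani}
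\int_T^\infty\big(\kappa(\lambda t)-\kappa(t)\big)\frac{dt}t=\kappa(\infty)\log\lambda-\int_T^{\lambda T}\kappa(t)\frac{dt}t .
\end{equation}
By \eqref{eq_compare} and \eqref{eq_frullani}, the integral
$$u_{f_0}(q,q')=\int_1^\infty\big(K_{f_0}(q,t)-K_{f_0}(q',t)\big)\frac{dt}t$$
converges absolutely, locally uniformly in $q$ and $q'$, and
\begin{equation}\label{eq_lip}
|u_{f_0}(q,q')|\leq d(q,q')\,\nm{f_0}^2 .
\end{equation}
Clearly $u_{f_0}(q,q'')=u_{f_0}(q,q')+u_{f_0}(q',q'')$. Integrating the mean value inequality given by Proposition \ref{prop_subh}, we see that $u_{f_0}(q,q')$ is subharmonic in $q$.

Let $f_k\in V$ be the unit vector that equals $\xi_k$ on $U$. The functions $u_{f_k}(\cdot,I)$ are $1$-Lipschitz and vanish at $I$. After passing to a subsequence, they converge locally uniformly to a $1$-Lipschitz subharmonic function $u$.

\begin{lem}
The function $u$ is $\SL_2(\Z)$-invariant.
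\end{lem}

\begin{proof}
Let $A\in\SL_2(\Z)$. The map $f\mapsto f^A$ is an isometry of $V$ that maps $\cals$ onto itself. So \eqref{eq_inv} gives
$$u_{f_k}(A\cdot q,A\cdot I)=u_{f_k^A}(q,I).$$
If $z\in U$ and $\tilde Az\in gU$, then $f_k^A(z)=\varphi_A^{-1}g\,\xi_k$. Hence $\nm{f_k^A(z)-f_k(z)}\to0$ for almost every $z$, and $\nm{f_k^A-f_k}_V\to0$ by dominated convergence.

By \eqref{eq_lip}, $f_0\mapsto u_{f_0}(q,I)$ is a bounded quadratic form, so it is uniformly continuous on the unit sphere of $V$. In the limit we obtain
$$u(A\cdot q)-u(A\cdot I)=u(q).$$
In particular, $A\mapsto u(A\cdot I)$ is a homomorphism from $\SL_2(\Z)$ to $\R$. It is trivial because $\SL_2(\Z)$ is generated by elements of finite order.
\end{proof}

\subsection{Behaviour in the cusp}

Write $K_k$ for $K_{f_k}$, and $P,P'$ for the orthogonal projections onto $\calh^H$ and $\calh^{H'}$.

\begin{lem}\label{lem_pinch}
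For fixed $q$ and $t$, $K_k(q,t)\to0$ as $k\to\infty$. Moreover, there is a constant $C_1$ such that for all $k$ and all $t\geq Y\geq C_1$,
$$K_k(q_Y,t)\leq K_k(I,C_1t/Y)+3\sqrt{Y/t}.$$
\end{lem}

\begin{proof}
Conjugating $(*)$ by the automorphism $(a,b,c)\mapsto(ab,c,a)$ gives $\nm{v-P'v}\leq2C\delta(v)$ for all $v$. In particular, $P\xi_k-\xi_k$ and $P'\xi_k-\xi_k$ tend to $0$. The first assertion follows by using $f_{P\xi_k,P'\xi_k}$ as a competitor.

Now let $f\in\cals$ have mean $w$ on $U$, and put $f'=f_{Pw,P'w}$. Lemma \ref{lem_poincare} shows that $\nm{w-Pw}^2$ and $\nm{w-P'w}^2$ are bounded by a constant times $E_I(f)$. On $U$, the values of $f'$ lie on the segment from $Pw$ to $P'w$. Using Lemma \ref{lem_poincare} once more, together with \eqref{eq_neck}, we find a constant $C_1\geq1$, depending only on $C$, such that
$$\nm{f'-f}_V^2\leq C_1E_I(f)\qquad\text{and}\qquad E_{q_Y}(f')\leq\frac{C_1}YE_I(f).$$

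When computing $K_k(I,C_1t/Y)$, we may restrict to competitors $f$ that do at least as well as the zero map. These satisfy $\nm{f-f_k}\leq1$ and $C_1E_I(f)\leq Y/t\leq1$. For them,
$$\nm{f'-f_k}^2+tE_{q_Y}(f')\ \leq\ \nm{f-f_k}^2+\frac{C_1t}YE_I(f)+2\sqrt{Y/t}+Y/t .$$
Taking the infimum over $f$ proves the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_limit}]
Only the behaviour of $u(q_Y)$ remains to be checked. Let $T\geq Y\geq C_1$, and put $\lambda=Y/C_1$. Split the integral defining $u_{f_k}(q_Y,I)$ at $T$, and apply Lemma \ref{lem_pinch} to its second part:
$$u_{f_k}(q_Y,I)\leq\int_1^TK_k(q_Y,t)\frac{dt}t+\int_T^\infty\big(K_k(I,t/\lambda)-K_k(I,t)\big)\frac{dt}t+6\sqrt{Y/T}.$$
By \eqref{eq_frullani} and Lemma \ref{lem_infinity}, the middle term equals
$$-\log\lambda+\int_{T/\lambda}^TK_k(I,t)\frac{dt}t .$$
The two integrals over bounded intervals tend to $0$ as $k\to\infty$, by Lemma \ref{lem_pinch} and dominated convergence. So $u(q_Y)\leq-\log\lambda+6\sqrt{Y/T}$. Letting $T\to\infty$, we conclude that $u(q_Y)\leq\log(C_1/Y)$.
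\end{proof}

\subsection{Quotients}

\begin{proof}[Proof of Corollary \ref{cor_quotient}]
By Theorem \ref{thm_gap}, it suffices to verify $(*)$ for every unitary representation of $Q$. If $(*)$ fails, then after rescaling there are vectors $v_k$ with $\delta(v_k)\leq2^{-k}$ and $\mathrm{dist}(v_k,\calh^H)\geq k$.

The map $g\mapsto(gv_k-v_k)_{k\geq1}$ is then a cocycle of $\bar F$ with values in $\bigoplus_k\calh$. The closed convex hull of $Hv_k$ contains an $H$-invariant vector, so $\sup_{h\in H}\nm{hv_k-v_k}\geq k$. Thus the cocycle is unbounded on $\bar H$. This contradicts relative property (T) for $\bar H<\bar F$ \cite{Jol}.
\end{proof}

\section{Trees and cube complexes}\label{sec_trees}

To deduce Theorem \ref{thm_trees} from Theorem \ref{thm_affine}, we first need a fixed point for $H$, and then a way to pass from almost fixed points in a Hilbert space to bounded orbits.

\subsection{Free factors are elliptic}

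The next lemma is a CAT(0) form of \cite[Proposition 2.3]{Han1}. Arguments of this kind originate with Formanek--Procesi \cite{FP} and Gersten \cite{Gersten}; see also \cite{Bridson_rhombic}. We write $\ell$ for translation length.

\begin{lem}\label{lem_elliptic}
Let $\Aut(F)$ act by semisimple isometries on a complete CAT(0) space.

Then every element of $H$ fixes a point.
\end{lem}

\begin{proof}
If $z\in\Aut(F)$ is hyperbolic, its minimal set splits as a product $M\times\R$. The centraliser $Z(z)$ preserves this splitting and acts on $\R$ by translations \cite[II.6.8]{BH}. For $g\in Z(z)$, let $\chi_z(g)$ be the product of the translation amounts of $g$ and of $z$ on $\R$. If $z$ is elliptic, put $\chi_z=0$.

Translation lengths can be computed in any non-empty closed convex invariant subset. So in both cases $\chi_z:Z(z)\to\R$ is a homomorphism such that
$$\chi_z(z)=\ell(z)^2,\qquad|\chi_z(g)|\leq\ell(z)\ell(g),\qquad\ell(gz)^2=\ell(g)^2+2\chi_z(g)+\ell(z)^2 .$$

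By the second assertion of Lemma \ref{lem_relations}, $\ell(a)^2=\chi_a(a)=0$. Since $b$ is conjugate to $a$, also $\ell(b)=0$. Now let $h\in H$ and $z=R_h$. The homomorphism $\chi_z$ is defined on $H$ and vanishes on $a$ and $b$, so $\chi_z(h)=0$. As $hz$ is conjugate to $z$, we get
$$\ell(z)^2=\ell(hz)^2=\ell(h)^2+\ell(z)^2,$$
and $\ell(h)=0$.
\end{proof}

\subsection{From almost fixed points to bounded orbits}

Let $X$ be a complete $\R$-tree or a finite dimensional CAT(0) cube complex. We use three standard facts.
\begin{itemize}
\item Automorphisms of $X$ are semisimple; for cube complexes, see \cite{Bridson_poly}.
\item A finitely generated group of elliptic automorphisms of $X$ has a fixed point. This is Serre's lemma for trees, and follows from Sageev's work for cube complexes \cite{Sageev,LV}.
\item With its $\ell^1$-metric $d_1$, the space $X$ is a complete median space of finite rank. Its automorphism group acts by affine isometries on the space $\calh_X$ of square integrable functions on half-spaces. For a base point $x$, the quantity $\nm{g\cdot0}^2$ is a fixed positive multiple of $d_1(x,gx)$.
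\end{itemize}

We also need the following two results.

\begin{thm}[Fioravanti, Caprace]\label{thm_fio}
Let $N$ be a finitely generated group acting on $X$, with almost fixed points in $\calh_X$.

Then there are a finite index subgroup $N_1<N$ and a homomorphism $\chi:N_1\to\R^r$ that vanishes on elliptic elements, such that $N$ has bounded orbits if $\chi$ is trivial.
\end{thm}

Indeed, by \cite[Theorem A]{Fio_super}, a finite index subgroup of $N$ fixes a point $\zeta$ of the Roller compactification of $X$. If $\zeta\in X$, we take $\chi=0$. Otherwise, a finite index subgroup of the stabiliser of $\zeta$ maps to $\R^r$ by transfer characters, and every finitely generated subgroup of the kernel has bounded orbits; see \cite{Fio_Tits} and Caprace's appendix to \cite{CFI}. An element fixing a point $x$ and $\zeta$ preserves the exhaustion, by distance to $x$, of the set of half-spaces separating $x$ from $\zeta$. This is an exhaustion by sets of finite measure, so transfer characters vanish on such an element. Every elliptic element has a power of this kind. For a tree, $\chi$ is simply the Busemann character.

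\begin{thm}[{\cite[Theorem D]{BPS}, see also \cite[Theorem 2.5]{Han1}}]\label{thm_BPS}
The first rational homology of a finite cover of a compact orientable surface is spanned by elevations of loops that lie in embedded pairs of pants.
\end{thm}

In a four-holed sphere, such a loop lies in a free factor of rank two of $F$.

\begin{proof}[Proof of Theorem \ref{thm_trees}]
Let $X$ be the space on which $G$ acts. If it is an $\R$-tree, we replace it by its completion. We may replace $G$ by its normal core, and we denote by $m$ its index in $\Aut(F)$.

Induction gives an action of $\Aut(F)$ on the complete CAT(0) space $X^m$. The subgroup $G$ preserves the factors, and acts on the first one by the given action. Every element of $\Aut(F)$ has a semisimple power, so it is semisimple \cite[II.6.7, II.6.8]{BH}. By Lemma \ref{lem_elliptic}, every element of a free factor of rank two is elliptic in $X^m$. In particular, the finitely generated group $H\cap G$ fixes a point in each factor, so $H$ has bounded orbits in $X^m$.

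It follows that $H$ has bounded orbits, and hence a fixed point, for the induced action of $\Aut(F)$ on $(\calh_X)^m$. By Theorem \ref{thm_affine}, $F$ has almost fixed points there. Projecting to the first summand, we see that $N=G\cap F$ has almost fixed points in $\calh_X$.

Let $\chi:N_1\to\R^r$ be given by Theorem \ref{thm_fio}. By Theorem \ref{thm_BPS}, the space $H_1(N_1;\mathbb Q)$ is spanned by elements of $N_1$ lying in free factors of rank two of $F$. These elements are elliptic, so $\chi$ is trivial. Therefore $N$ has bounded orbits in $X$.
\end{proof}

\end{document}
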